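\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\width}{\operatorname{width}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Fujita decomposition of movable divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Zariski decomposition in the sense of Fujita need not be one in
the sense of Nakayama, even for a smooth prime divisor. Moreover,
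an $\R$-divisor may lose its Fujita decomposition on an \'etale
double cover.
\end{abstract}

\maketitle

\setcounter{section}{-1}


\section{Introduction}


This note compares two standard extensions of the Zariski
decomposition to varieties of higher dimension.

Let $D$ be a pseudo-effective $\R$-divisor on a smooth complex
projective variety $X$, written as $D=P+N$ with $P$ nef and $N$
effective. This is a {\em Fujita decomposition}~\cite{Fuj} if $P$
is the largest nef divisor below $D$, on $X$ and on all its
birational models. It is a {\em Nakayama decomposition}~\cite{Nak}
if $N=N_\sigma(D)$, the limit of the fixed parts of small ample
perturbations of $D$ (see also~\cite{Bou}). The two notions agree
on surfaces, and for big divisors in any dimension
(see~\cite{Nak,Pro}). For log canonical divisors, both are tied to
the existence of log minimal models~\cite{Bir,BH}.

Every Nakayama decomposition is a Fujita decomposition. The
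converse is left open in~\cite[Remark III.1.17]{Nak}, and is
recorded as unknown by Choi, Park and Won~\cite{CPW} and by Grassi
and Wen~\cite{GW}. The classical examples do not separate the two
notions. Cutkosky's divisor~\cite{Cut} has both decompositions,
with irrational coefficients. Nakayama's big
divisor~\cite[Chapter IV]{Nak} and Lesieutre's pseudo-effective
$\R$-divisor~\cite{Les} have neither, on any birational model.

We show that the converse is false. Recall that $D$ is
{\em movable} exactly when $N_\sigma(D)=0$. The following divisor
is entirely positive for Nakayama, and entirely negative for
Fujita.

\begin{thm}\label{main}
For every $n\ge 7$ there exist a smooth projective $n$-fold $X$
and a smooth prime divisor $D\subset X$ such that:
\begin{itemize}
\item[(i)] $D=0+D$ is a Fujita decomposition.
\item[(ii)] $D$ is movable, and it has no Nakayama decomposition
on any birational model of $X$.
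\end{itemize}
\end{thm}

The decomposition in (i) is integral, and it is maximal among all
real ones. Thus the answer is negative whether the definitions are
read with rational or with real coefficients.

With real coefficients, there is a second and unrelated reason for
the failure, which appears already in dimension five.

\begin{thm}\label{etale}
For every $n\ge 5$ there exist a smooth projective $n$-fold $X$,
a movable $\R$-divisor $D$ on $X$ and a connected \'etale double
cover $q\colon \tilde X\to X$ such that:
\begin{itemize}
\item[(i)] $D$ has a Fujita decomposition.
\item[(ii)] $D$ has no Nakayama decomposition on any birational
model of $X$.
\item[(iii)] $q^*D$ has no Fujita decomposition on any birational
model of $\tilde X$.
\end{itemize}
\end{thm}

Like the examples of Cutkosky and Nakayama, ours are built from
toric bundles. To a divisor $D$ on a bundle of toric surfaces one
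attaches a plane convex set $Q_D$, and we arrange that $Q_D$ is a
segment of irrational slope. Nakayama's positive part depends on
the whole segment. On the other hand, a nef divisor below $D$, on
an arbitrary birational model, turns out to be numerically trivial
on the general fibre. It therefore descends to the base, and it
singles out one point of the segment (Theorem~\ref{descent}). It
remains to rule out all points but one. In Theorem~\ref{main} the
geometry of the base does this, and in Theorem~\ref{etale} an
involution which reverses the segment.

We do not know whether the two decompositions can differ in
dimension $3$ or $4$.


\section{Preliminary}


We work over $\C$. A {\em model} of a smooth projective variety
$X$ is a birational morphism $\mu\colon X'\to X$ with $X'$ smooth
and projective. The divisor of a rational function $\varphi$ is
written $(\varphi)$. Given a surjective morphism $X\to Y$, a prime
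divisor of $X$ is {\em horizontal} if it dominates $Y$, and
{\em vertical} otherwise.


\subsection{Fujita decomposition}

Let $D$ be an $\R$-divisor on a smooth projective variety $X$.

\begin{defn}
A {\em nef minorant} of $D$ is a nef $\R$-divisor $P'$ on a model
$\mu\colon X'\to X$ such that $P'\le \mu^*D$. An equality $D=P+N$,
with $P$ nef and $N\ge 0$, is a {\em Fujita decomposition} if
$P'\le\mu^*P$ for every nef minorant $P'$ of $D$.
\end{defn}

By the Negativity Lemma~\cite[Lemma 3.39]{KM}, a nef $\R$-divisor
$P'$ on $X'$ satisfies $P'\le \mu^*\mu_*P'$. Hence it is a nef
minorant of $D$ as soon as $\mu_*P'\le D$.

The next lemma is due to Kawamata~\cite{Kaw} and
Fujita~\cite{Fuj}. We quote it in the form given by
Ambro~\cite[Lemma 3.5]{Amb}.

\begin{lem}\label{vertical}
Let $X\to Y$ be a surjective morphism with connected fibres
between smooth projective varieties, and let $V$ be a nef
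$\R$-divisor on $X$ with only vertical components. Then there
exist models $X'\to X$ and $Y'\to Y$, with the induced map
$X'\to Y'$ a morphism, and a nef $\R$-divisor $R$ on $Y'$, such
that $V$ and $R$ have the same pull-back to $X'$.
\end{lem}


\subsection{Nakayama decomposition}

(\cite[Chapter III]{Nak}). Let $D$ be pseudo-effective and $H$
ample. For a prime divisor $\Gamma$, set
$$
\sigma_\Gamma(D)=\lim_{\epsilon\downarrow 0}\
\inf\{\mult_\Gamma G;\ G\ge 0,\ G\equiv D+\epsilon H\}.
$$
This number does not depend on $H$. As a function of $D$ it is
numerical and subadditive. It vanishes if $D$ is nef, and it is at
most $\mult_\Gamma D$ if $D$ is effective. Put
$N_\sigma(D)=\sum_\Gamma\sigma_\Gamma(D)\Gamma$ and
$P_\sigma(D)=D-N_\sigma(D)$. We say that $D$ has a
{\em Nakayama decomposition} if $P_\sigma(D)$ is nef.

The divisor $D$ is {\em movable} if its class lies in the closed
cone spanned by the linear systems without fixed components.
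By~\cite[Proposition III.1.14]{Nak}, this is equivalent to
$N_\sigma(D)=0$.

\begin{lem}\label{compare}
Let $D$ be a movable $\R$-divisor with a Fujita decomposition
$D=P+N$, where $N\ne 0$. Then $\mu^*D$ has no Nakayama
decomposition, for any model $\mu\colon X'\to X$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of $N$, with strict transform
$\Gamma'$. Computing $\sigma_{\Gamma'}$ with an ample divisor $H'$
such that $H'-\mu^*H$ is ample, we get
$\sigma_{\Gamma'}(\mu^*D)\le\sigma_\Gamma(D)=0$. If
$P_\sigma(\mu^*D)$ were nef, it would be a nef minorant of $D$.
Then $N_\sigma(\mu^*D)\ge \mu^*N$, and so
$\sigma_{\Gamma'}(\mu^*D)>0$.
\end{proof}


\subsection{The square of an elliptic curve}\label{square}

Let $E$ be an elliptic curve and $A=E\times E$. For
$v=(a,b)\in\Z^2$, consider the pull-back of $\calO_E(0)$ under
$(x,y)\mapsto ax+by$. By the theorem of the cube, it is a
quadratic function of $v$. Hence there is a linear map
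$S\mapsto h(S)$ from real symmetric $2\times 2$ matrices to
$N^1(A)_\R$ such that $h(vv^t)$ is the class of this pull-back.
The class $h(S)$ is integral if $S$ is. By continuity, $h(vv^t)$
is nef for all $v\in\R^2$, and
$h(vv^t)\cdot h(v'v'^t)=\det(v,v')^2$.

Let $v^\perp$ be $v$ rotated by a right angle, and let
$\alpha_v$ be the nef class $h(v^\perp (v^\perp)^t)$. Then
\begin{equation}\label{pairing}
h(S)\cdot\alpha_v=v^tSv .
\end{equation}
So $h(S)$ is nef if $S$ is positive semi-definite, and it is not
pseudo-effective otherwise. Throughout the paper we set
$$
S(w)=\begin{pmatrix} w_1& w_2\\ w_2& 2w_1\end{pmatrix}
\quad (w\in\R^2),\qquad \xi=(1,\sqrt 2),\qquad
\theta=h(S(\xi)).
$$
Since $S(\xi)=\xi\xi^t$, the class $\theta$ is nef and
$\theta^2=0$. Moreover, $\theta\cdot C>0$ for every curve
$C\subset A$. Indeed, $C^2\ge 0$, so $\theta\cdot C=0$ would make
$C$ proportional to $\theta$ by the Hodge Index Theorem. But
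by~\eqref{pairing} no non-zero multiple of $\theta$ is rational.


\section{Toric bundles}


The set-up of this section is that of~\cite[Chapter IV]{Nak}. Let
$Y$ be a smooth projective variety with two divisors $L_1,L_2$,
and write $L(w)=w_1L_1+w_2L_2$ for $w\in\R^2$. Consider the torus
bundle
$$
T=\Spec_Y\bigoplus_{u\in\Z^2}\calO_Y(L(u))\chi^u .
$$
A smooth complete fan in $\R^2$, with primitive generators
$v_\rho$, defines a compactification $\pi\colon X\to Y$ of $T$.
The variety $X$ is smooth and projective, and the fibres of $\pi$
are toric surfaces. The complement of $T$ is a union of smooth
prime divisors $X_\rho$, and
$$
(\chi^u)=\pi^*L(u)+\sum_\rho\langle u,v_\rho\rangle X_\rho .
$$
We extend $(\chi^u)$ linearly to all $u\in\R^2$, on $X$ and on its
models.

Call an $\R$-divisor {\em invariant} if it has the form
$D=\pi^*B+\sum_\rho a_\rho X_\rho$. For such $D$ and $w\in\R^2$,
put $D_w=\sum_\rho(a_\rho+\langle w,v_\rho\rangle)X_\rho$. Then
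\begin{equation}\label{shift}
D+(\chi^w)=\pi^*(B+L(w))+D_w .
\end{equation}

\begin{defn}
$Q_D$ is the set of all $w\in\R^2$ such that $D_w$ is effective
and $B+L(w)$ is pseudo-effective.
\end{defn}

The set $Q_D$ is compact and convex. We have $Q_{cD}=cQ_D$ for
$c>0$, and $Q_D+Q_{D'}\subset Q_{D+D'}$. If $D'\equiv D$, then
restriction to a fibre shows that $D'=D+(\chi^w)+\pi^*B_0$ for
some $w\in\R^2$ and $B_0\equiv 0$. In this case $Q_{D'}=Q_D-w$.

A prime divisor $\Gamma$ which is not invariant meets the generic
fibre of $T\to Y$. It is defined there by a Laurent polynomial
$p_\Gamma\in\C(Y)[\Z^2]$ with at least two terms. Let
$\Newt(\Gamma)$ be the Newton polygon of $p_\Gamma$. For an
effective $\R$-divisor $G=G_0+\sum_i g_i\Gamma_i$, with $G_0$
invariant and the $\Gamma_i$ prime and not invariant, set
$$
\Newt(G)=\sum_i g_i\Newt(\Gamma_i).
$$
This Minkowski sum is well defined up to translation.

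\begin{lem}\label{newton}
Every $\R$-divisor on $X$ is $\R$-linearly equivalent to an
invariant one. If $D$ is invariant and $G\equiv D$ is effective,
then $Q_D$ contains a translate of $\Newt(G)$.
\end{lem}

\begin{proof}
For $\Gamma$ as above, $\Gamma^0=\Gamma-(p_\Gamma)$ is invariant.
This proves the first claim. Write
$\Gamma^0=\pi^*B_\Gamma+\sum_\rho b_\rho X_\rho$. The function
$p_\Gamma$ belongs to
$$
H^0(X,\Gamma^0)=\bigoplus_{u\in\Z^2,\ (\Gamma^0)_u\ge 0}
H^0(Y,B_\Gamma+L(u))\chi^u .
$$
Hence $\Newt(\Gamma)\subset Q_{\Gamma^0}$. Also $0\in Q_{G_0}$,
since $G_0$ is effective. Therefore $\Newt(G)\subset Q_{D'}$,
where $D'=G_0+\sum_ig_i\Gamma_i^0$. Since $D'\equiv D$, the set
$Q_{D'}$ is a translate of $Q_D$.
\end{proof}


\section{A Schoen threefold}


Lesieutre~\cite{Les} found the first pseudo-effective $\R$-divisor
without nef minorants, as an eigenvector of a Cremona action. For
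Theorem~\ref{main} we need such an eigenvector with coefficients
in $\Q(\sqrt2)$. We find it on one of Schoen's fibre
products~\cite{Sch}.

Let $\calE\to\PP^1$ be the blow-up of the base points of a general
pencil of plane cubics. Its singular fibres are irreducible and
nodal. Fix a section $o$ and a fibre $f$. We have $o^2=-1$, so
$\calO_\calE(o+f)$ is trivial along $o$. The smooth locus
$\calE^\circ$ of the fibration is a group scheme over $\PP^1$ with
zero section $o$.

The threefold $\calE\times_{\PP^1}\calE$ has one ordinary double
point in each singular fibre. Blowing up the diagonal gives a
small projective resolution $Z$. The group scheme
$Z^\circ=\calE^\circ\times_{\PP^1}\calE^\circ$ is an open subset
of $Z$, whose complement has codimension two. We also write $f$
for the class of a fibre of $Z\to\PP^1$, and for its pull-backs.

For $(a,b)\in\Z^2\setminus\{0\}$, pull back $o+f$ under the map
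$Z^\circ\to\calE^\circ$, $(x,y)\mapsto ax+by$, and let
$\vartheta_{a,b}$ be the closure of this effective divisor in $Z$.
Set
$$
M_1=\vartheta_{1,0}+2\vartheta_{0,1},\qquad
M_2=\vartheta_{1,1}-\vartheta_{1,0}-\vartheta_{0,1}.
$$
The $\R$-divisor $M(w)=w_1M_1+w_2M_2$ has class $h(S(w))$ on every
smooth fibre $E_t\times E_t$ of $Z$.

\begin{prop}\label{schoen}
The $\R$-divisor $\Theta=M(\xi)$ is pseudo-effective and has no
nef minorant.
\end{prop}

\begin{proof}
{\em Step 1}: $\Theta$ is pseudo-effective. There is a birational
map $g$ of $Z$, which restricts to a group scheme automorphism of
$Z^\circ$, such that $g_*\Theta\equiv\lambda^{-1}\Theta$ with
$\lambda>1$.

We claim that
\begin{equation}\label{quadratic}
\vartheta_{a,b}\sim a^2\vartheta_{1,0}+b^2\vartheta_{0,1}+abM_2 .
\end{equation}
This holds on the generic fibre, by the theorem of the cube. The
fibres of $Z^\circ$ are integral, so on $Z^\circ$ the two sides
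differ by a line bundle from $\PP^1$. That bundle is trivial,
because both sides are trivial along the zero section. Since
$Z\setminus Z^\circ$ has codimension two, the claim follows.

Dividing~\eqref{quadratic} by $a^2$ and letting $b/a\to\sqrt2$, we
see that $\Theta$ is pseudo-effective. Let $g(x,y)=(x+2y,x+y)$.
Then $g^*\vartheta_{a,b}=\vartheta_{a+b,2a+b}$, and the same limit
gives $g^*\Theta\equiv\lambda\Theta$ with
$\lambda=(1+\sqrt2)^2$. As $g$ is an isomorphism in codimension
one, $g_*$ is inverse to $g^*$.

{\em Step 2}: Let $\Theta'\equiv s\Theta$ with $s>0$, and let $R$
be a nef minorant of $\Theta'$ on a model $\nu\colon Z'\to Z$.
Then $\nu^*\Theta'-R$ is vertical over $\PP^1$.

Let $F$ be a general fibre of $Z'\to\PP^1$. It maps birationally
to a surface $E_t\times E_t$. Let $N\ge 0$ be the restriction of
$\nu^*\Theta'-R$ to $F$, so that $R|_F\equiv s\nu^*\theta-N$. We
have
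$$
0\le R|_F\cdot\nu^*\theta=-N\cdot\nu^*\theta .
$$
Since $\theta$ is positive on all curves, $N$ is exceptional. Then
$N^2=(R|_F)^2\ge 0$, which forces $N=0$.

{\em Step 3}: Suppose that $R$ is a nef minorant of $\Theta$ on
$\nu\colon Z'\to Z$. Let $C\subset Z'$ be a curve such that
$\nu(C)$ is the closure of a torsion point $z$ of the generic
fibre of $Z$. Then $R\cdot C=0$.

For $k\ge 1$, choose a model $Z_k\to Z'$ on which
$\nu_k=g^k\circ\nu$ is a morphism, and let $R_k$ be the pull-back
of $R$. We have
$$
\nu_{k*}R_k=g^k_*\nu_*R\le g^k_*\Theta .
$$
So $R_k$ is a nef minorant of $g^k_*\Theta\equiv\lambda^{-k}\Theta$
on the model $\nu_k\colon Z_k\to Z$. By Step 2, the effective
divisor $\nu_k^*g^k_*\Theta-R_k$ is vertical. Its degree on a
curve $C_k\subset Z_k$ mapping onto $C$ is therefore non-negative.
This gives
$$
0\le\frac{R\cdot C}{f\cdot C}\le
\lambda^{-k}\,\frac{\Theta\cdot\nu_k(C_k)}{f\cdot\nu_k(C_k)} .
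$$
The curve $\nu_k(C_k)$ is the closure of $g^k(z)$, a torsion point
of the same order as $z$. Only finitely many such curves exist, so
the right hand side tends to zero.

{\em Step 4}: No such $R$ exists.

Let $\Sigma$ be a resolution of the strict transform in $Z'$ of
the divisor $\{y=0\}$. It is a rational surface over $\PP^1$, with
the same generic fibre as $\calE$. The pull-back $R_\Sigma$ of $R$
is nef, and $R_\Sigma\cdot f=1$ by Step 2. By a {\em torsion
curve} we mean the closure in $\Sigma$ of a torsion point of the
generic fibre. By Step 3, $R_\Sigma$ has degree zero on all
torsion curves.

There are infinitely many torsion curves, and
$\operatorname{Pic}(\Sigma)$ is finitely generated. So there is a
relation $G_1\sim G_2$ between non-zero effective sums of torsion
curves without common components. We have $G_1^2=G_1\cdot G_2\ge0$
and $R_\Sigma\cdot G_1=0$. By the Hodge Index Theorem, $G_1^2=0$
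and $G_1$ is numerically proportional to $R_\Sigma$. Thus $G_1$
and $G_2$ span a base point free pencil, and every torsion curve
$C$ is contained in a member of it. In particular
$f\cdot C\le f\cdot G_1$.

However, the degrees $f\cdot C$ are unbounded. Over the completion
of $\C(\PP^1)$ at a nodal fibre, the generic fibre is a Tate curve
whose parameter $q$ has valuation one~\cite[Chapter V]{Sil}. The
$m$-torsion point $q^{1/m}$ has $m$ distinct conjugates, so its
closure has degree at least $m$ over $\PP^1$. This is a
contradiction.
\end{proof}

\begin{rem}
Step 4 is a variant of an observation of Burgos Gil, Kramer and
K\"uhn~\cite{BKK}: near a nodal fibre, the canonical extension of
the theta divisor is not a divisor on any single model of the
elliptic surface.
\end{rem}


\section{Descent argument}


\begin{thm}\label{descent}
Let $\pi\colon X\to Y$ be a toric bundle as in Section 2, and let
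$D=\pi^*B+\sum_\rho a_\rho X_\rho$ be an invariant $\R$-divisor
such that $Q_D\subset\R\xi$. Let $P'$ be a nef minorant of $D$ on
a model $\mu\colon X'\to X$. Then there is a point $w\in Q_D$ such
that:
\begin{itemize}
\item[(a)] The horizontal part of $D-\mu_*P'$ is $D_w$.
\item[(b)] $P'\le\mu^*(D-D_w)$.
\item[(c)] $B+L(w)$ has a nef minorant.
\end{itemize}
\end{thm}

\begin{proof}
Set $N'=\mu^*D-P'\ge 0$ and $N=\mu_*N'$. Let $F'$ be a general
fibre of $X'\to Y$. It is a smooth surface, mapping birationally
to a fibre $F$ of $\pi$. For $u\in\R^2$ and a non-empty compact
set $K\subset\R^2$, put
$$
\width_u(K)=\max_{x\in K}\det(u,x)-\min_{x\in K}\det(u,x).
$$
The width is invariant under translation, and additive in
Minkowski sums.

Fix an ample divisor $H'$ on $X'$. For $\epsilon>0$, the class
$P'+\epsilon H'$ is ample. Let $G_\epsilon\equiv P'+\epsilon H'$
be a positive combination of general very ample prime divisors.

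{\em Step 1}: $N$ is invariant, and
$\width_\xi\Newt(\mu_*G_\epsilon)\to 0$ as $\epsilon\to 0$.

Choose an invariant $\R$-divisor $H\equiv\mu_*H'$. Then
$N+\mu_*G_\epsilon\equiv D+\epsilon H$, and Lemma~\ref{newton}
gives
$$
\width_\xi\Newt(N)+\width_\xi\Newt(\mu_*G_\epsilon)\le
\width_\xi Q_{D+\epsilon H}.
$$
The sets $Q_{D+\epsilon H}$, $\epsilon\le 1$, are uniformly
bounded, because the fan is complete. Their limit points as
$\epsilon\to0$ lie in $Q_D$, because the pseudo-effective cone of
$Y$ is closed. Since $Q_D\subset\R\xi$, the right hand side tends
to zero. This proves the second claim, and shows that
$\width_\xi\Newt(N)=0$. The slope of $\xi$ is irrational, so
$\det(\xi,\cdot)$ is injective on $\Z^2$. Hence
$\width_\xi\Newt(\Gamma)>0$ for every prime divisor $\Gamma$ which
is not invariant, and $N$ has no such component.

{\em Step 2}: For $u\in\R^2$, let $C_u$ be the positive part of
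the $\R$-divisor $(\chi^u)$ on $X'$. Then
$P'\cdot C_\xi\cdot F'\le 0$.

By Step 1, it suffices to show that a general very ample divisor
$\Gamma'$ on $X'$, with image $\Gamma$ in $X$, satisfies
\begin{equation}\label{count}
\Gamma'\cdot C_u\cdot F'\le\width_u\Newt(\Gamma)
\qquad\text{for all } u\in\R^2 .
\end{equation}
Both sides are continuous and positively homogeneous in $u$, so we
may assume that $u\in\Z^2$ is primitive. After a change of basis
of $\Z^2$, we may assume that $u=(1,0)$. Write $x_1,x_2$ for the
corresponding coordinates on the torus of $F$, so that
$\chi^u=x_1$.

The supports of $C_u$ and $C_{-u}$ meet in codimension two, and
$\Gamma'$ contains no component of their intersection. Only
finitely many such components occur as $u$ varies. Hence, for
general $F'$, the smooth curve $\Gamma'\cap F'$ avoids this
intersection. The left hand side of~\eqref{count} is then the
number of zeros of $x_1$ on $\Gamma'\cap F'$. This equals the
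number of points of the curve where $x_1$ takes a general value
$c$. These points map injectively to the torus of $F$, where they
give non-zero roots of the Laurent polynomial $p_\Gamma(c,x_2)$.
There are at most $\width_u\Newt(\Gamma)$ such roots.

{\em Step 3}: $P'|_{F'}\equiv 0$.

For every prime divisor of $X'$, the order of $\chi^u$ along it is
a linear form in $u$ with integer coefficients. Only finitely many
of these forms are non-zero, and the non-zero ones do not vanish
at $\xi$. Therefore $u\mapsto C_u$ is linear on an open convex
cone containing $\xi$. Choose linearly independent $u,u'\in\Z^2$
in this cone, with $\xi=au+bu'$ and $a,b>0$. Then
$C_\xi=aC_u+bC_{u'}$.

The divisors $C_u|_{F'}$ and $C_{u'}|_{F'}$ belong to the pencils
defined by $\chi^u$ and $\chi^{u'}$. These pencils have no fixed
components, so both divisors are nef. General members of the two
pencils have no common component and meet inside the torus. So
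$C_u\cdot C_{u'}\cdot F'>0$. It follows that $C_\xi|_{F'}$ is nef,
with positive self-intersection. By Step 2, the nef divisor
$P'|_{F'}$ is orthogonal to it. The Hodge Index Theorem gives
$P'|_{F'}\equiv 0$.

{\em Step 4}: We descend $P'$ to a model of $Y$.

By Step 3 we have $N|_F\equiv D|_F$. Since $N$ is invariant, its
horizontal part is $D_w$ for some $w\in\R^2$. This is (a), and it
shows that $D_w\ge 0$.

The horizontal components of $\mu^*D_w-N'$ are $\mu$-exceptional.
So the restriction of this divisor to $F'$ is exceptional over
$F$. It is also numerically trivial, by Step 3, and hence it is
zero. By~\eqref{shift}, the nef $\R$-divisor
$$
V=P'+(\chi^w)=\mu^*\pi^*(B+L(w))+(\mu^*D_w-N')
$$
is therefore vertical. Apply Lemma~\ref{vertical}. After replacing
$X'$ by a higher model, we obtain a model $\nu\colon Y'\to Y$, a
morphism $\pi'\colon X'\to Y'$ and a nef $\R$-divisor $R$ on $Y'$
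with $V=\pi'^*R$. Since $N'\ge 0$,
$$
\pi'^*R\le\pi'^*\nu^*(B+L(w))+\mu^*D_w .
$$
Push this inequality forward to the toric bundle $X\times_YY'$.
There the pull-back of $D_w$ has no vertical components. Comparing
vertical parts, we obtain $R\le\nu^*(B+L(w))$. This proves (c),
and it shows that $w\in Q_D$. Finally,
$$
P'=\pi'^*R-(\chi^w)\le\mu^*\pi^*(B+L(w))-(\chi^w)=\mu^*(D-D_w),
$$
which is (b).
\end{proof}

\begin{proof}(of Theorem~\ref{main})
Let $Y=Z\times A\times\PP^{n-7}$, with $Z$ as in Section 3 and $A$
as in Section~\ref{square}. Let $p_Z$ and $p_A$ be the
projections. Choose divisors $J_1,J_2$ on $A$, of classes
$h(S(0,2))$ and $h(S(1,0))$, and set $L_i=p_Z^*M_i+p_A^*J_i$. Then
$$
L(w)\equiv p_Z^*M(w)+p_A^*h(S(w_2,2w_1)).
$$

We claim that $L(w)$ is pseudo-effective if and only if
$w\in\R_{\ge0}\,\xi$. The class
$L(\xi)\equiv p_Z^*\Theta+\sqrt2\,p_A^*\theta$ is pseudo-effective
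by Proposition~\ref{schoen}. Conversely, suppose that $L(w)$ is
pseudo-effective. Restrict it to a very general copy of
$E_t\times E_t$ and to a very general copy of $A$. We find that
$S(w)$ and $S(w_2,2w_1)$ are both positive semi-definite. In
particular $w_1,w_2\ge0$. The two determinants are $2w_1^2-w_2^2$
and $-2(2w_1^2-w_2^2)$, so $w_2=\sqrt2\,w_1$.

Let $\pi\colon X\to Y$ be the $\PP^2$-bundle given by $L_1,L_2$
and the vectors $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,-1)$. It has
dimension $n$. Let $D$ be the smooth prime divisor $X_3$. Then
$$
D_w=w_1X_1+w_2X_2+(1-w_1-w_2)X_3 ,
$$
and $Q_D$ is the segment joining $0$ and $w^*=\xi/(1+\sqrt2)$.

Let $P'$ be a nef minorant of $D$, and let $w=s\xi$ be the point
given by Theorem~\ref{descent}. By (c), $sL(\xi)$ has a nef
minorant. Its restriction over a general point of
$A\times\PP^{n-7}$ is a nef minorant of $s\Theta$. Hence $s=0$, by
Proposition~\ref{schoen}. Now $D_w=D$, and (b) gives $P'\le 0$.
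This proves (i).

By~\eqref{shift}, we have
$$
D\sim_\R\pi^*L(w^*)+w_1^*X_1+w_2^*X_2 .
$$
Every ample perturbation of $L(w^*)$ is numerically equivalent to
an effective $\R$-divisor, whose pull-back to $X$ is vertical.
Therefore $\sigma_D(\pi^*L(w^*))=0$, and so $\sigma_D(D)=0$. Since
$D$ is prime, this means that $N_\sigma(D)=0$. Lemma~\ref{compare}
completes the proof of (ii).
\end{proof}

In the second example every point of the segment gives a nef
minorant, but only the midpoint survives on the quotient.

\begin{proof}(of Theorem~\ref{etale})
We treat the case $n=5$. For $n>5$, replace the threefold $Y$
below by $Y\times\PP^{n-5}$, and let the involution act trivially
on the second factor.

{\em Step 1}: The base. Let $e_0\in E$ be a point of order two,
and let $p_1,p_2,p_3$ be the projections of $W=A\times A\times E$.
The involution $\tau(a,a',e)=(a',a,e+e_0)$ of $W$ has no fixed
points, and it preserves the ample class
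$$
H=p_1^*h(I)+p_2^*h(I)+p_3^*[0].
$$
Choose a very ample linear system on $W/\tau$ whose pull-back is
numerically a multiple of $H$. Let $Y\subset W$ be the preimage of
the intersection of two general members. It is a smooth connected
threefold on which $\tau$ acts freely, and its class is a positive
multiple of $H^2$.

Choose divisors $J_1,J_2$ on $Y$, of classes $p_1^*h(S(1,0))$ and
$p_1^*h(S(0,1))$. Let $J=J_1+\sqrt2J_2$, and set
$$
L_i=J_i-\tau^*J_i,\qquad B=J+\tau^*J .
$$
Then $\tau^*L_i=-L_i$ and $\tau^*B=B$ as divisors, and
$$
B+L(w)\equiv p_1^*h(S(\xi+w))+p_2^*h(S(\xi-w)).
$$

{\em Step 2}: $B+L(w)$ is nef if $w\in[-\xi,\xi]$, and it is not
pseudo-effective otherwise.

For $w=s\xi$ the class is $(1+s)p_1^*\theta+(1-s)p_2^*\theta$,
which is nef if $|s|\le1$. Conversely, suppose that $B+L(w)$ is
pseudo-effective. Intersect it on $Y$ with the nef classes
$p_1^*\alpha_v$ and $p_2^*\alpha_{v'}$, where $v,v'$ are unit
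vectors. By~\eqref{pairing}, we obtain
\begin{equation}\label{two}
v^tS(\xi+w)v+v'^tS(\xi-w)v'\ge 0 .
\end{equation}
Let $\eta=(\sqrt2,-1)/\sqrt3$, so that $S(\xi)\eta=0$. Equality
holds in~\eqref{two} for $v=v'=\eta$. So $\eta$ minimizes
$v^tS(\xi+w)v$ on the unit circle, and hence it is an eigenvector
of $S(w)$. Since $\eta$ is orthogonal to $\xi$,
$$
0=\sqrt3\,\xi^tS(w)\eta=w_2-\sqrt2\,w_1 .
$$
Thus $w=s\xi$ for some $s\in\R$. Taking one of $v,v'$ equal to
$\eta$ and the other to $\xi/\sqrt3$ in~\eqref{two}, we get
$|s|\le 1$.

{\em Step 3}: The double cover. Let $\pi\colon\tilde X\to Y$ be
the $\PP^1\times\PP^1$-bundle given by $L_1,L_2$ and the vectors
$\pm(1,0)$, $\pm(0,1)$. Denote its boundary divisors by
$X_1^\pm,X_2^\pm$, and set
$$
\tilde D=\pi^*B+X_1^++X_1^-+\sqrt2\,(X_2^++X_2^-).
$$
Then
$$
\tilde D_w=(1+w_1)X_1^++(1-w_1)X_1^-
+(\sqrt2+w_2)X_2^++(\sqrt2-w_2)X_2^- .
$$
By Step 2 we have $Q_{\tilde D}=[-\xi,\xi]$. By~\eqref{shift},
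$\tilde D-\tilde D_w$ is nef for every $w$ in this segment. The
effective divisors $\tilde D_\xi$ and $\tilde D_{-\xi}$ have no
common component. Hence $N_\sigma(\tilde D)=0$, and $\tilde D$ is
movable.

Suppose that $\mu^*\tilde D$ has a Fujita decomposition on some
model, with nef part $P'$. By Theorem~\ref{descent}(b), there is a
point $w\in[-\xi,\xi]$ such that
$$
\mu^*(\tilde D-\tilde D_{\pm\xi})\le P'\le
\mu^*(\tilde D-\tilde D_w).
$$
So the non-zero effective divisor $\tilde D_w$ lies below both
$\tilde D_\xi$ and $\tilde D_{-\xi}$, which is impossible. Thus
$\tilde D$ has no Fujita decomposition on any model.

{\em Step 4}: The quotient. Since $\tau^*L_i=-L_i$ and the fan is
symmetric, the rule $\chi^u\mapsto\chi^{-u}$ lifts $\tau$ to an
involution $\tilde\tau$ of $\tilde X$. It has no fixed points, and
it exchanges $X_i^+$ with $X_i^-$. Let
$q\colon\tilde X\to X=\tilde X/\tilde\tau$ be the quotient. The
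divisors $\pi^*B$ and $\tilde D_0$ are preserved by $\tilde\tau$.
So they are the pull-backs of a nef $\R$-divisor $P$ and of an
effective $\R$-divisor $N\ne 0$ on $X$. Set $D=P+N$.

We have $q^*D=\tilde D$, so Step 3 gives (iii). The divisor
$D=\frac12q_*\tilde D$ is movable, because the push-forward under
$q$ of a linear system without fixed components again has no fixed
components.

Let $P'$ be a nef minorant of $D$ on a model $\mu\colon X'\to X$.
Its pull-back $\tilde P'$ to the model
$\tilde\mu\colon X'\times_X\tilde X\to\tilde X$ is a nef minorant
of $\tilde D$. Let $w$ be the point attached to $\tilde P'$ by
Theorem~\ref{descent}. The divisor
$$
\tilde D-\tilde\mu_*\tilde P'=q^*(D-\mu_*P')
$$
is preserved by $\tilde\tau$. By (a), this gives
$\tilde D_w=\tilde\tau^*\tilde D_w=\tilde D_{-w}$, that is $w=0$.
By (b), $\tilde P'\le\tilde\mu^*\pi^*B$, and hence $P'\le\mu^*P$.
Therefore $D=P+N$ is a Fujita decomposition. This proves (i), and
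(ii) follows from Lemma~\ref{compare}.
\end{proof}

\begin{rem}
The irrational slope is essential in Step 3. Let $P_1,P_2$ be nef
minorants of a divisor, and suppose that $P_1-P_2$ is a real
multiple of a $\Q$-divisor. On a suitable model, the positive and
negative parts $G^+,G^-$ of $P_1-P_2$ are disjoint. Then
$P_1+G^-=P_2+G^+$ is nef, since no curve lies in both $G^+$ and
$G^-$. It is a nef minorant above both $P_1$ and $P_2$. No nef
minorant lies above both $\tilde D-\tilde D_\xi$ and
$\tilde D-\tilde D_{-\xi}$.
\end{rem}


\end{document}
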